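\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Singular polynomial eigenvalue problems:\\ Random perturbations of any size and provable computation of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a singular matrix polynomial are discontinuous functions of its coefficients, yet most small perturbations leave them nearly in place. The existing explanations are asymptotic and do not say how small the perturbation has to be. We develop a theory that holds for every perturbation size and every square matrix polynomial. The distance from any fixed point to the $j$th nearest eigenvalue of the randomly perturbed polynomial is shown to agree, with high probability, with an explicit deterministic radius, up to a factor that is polynomial in the size, the degree and the inverse failure probability. We also bound the errors of simple and defective eigenvalues in terms of their own Jordan chains alone. These results need no spectral gap and no assumption on the singular part, and they survive adversarial rounding errors. As a consequence, two calls to a backward stable eigensolver solve the singular problem without rank decisions. All well-conditioned eigenvalues are found, and every returned value is an exact eigenvalue of a nearby polynomial of the same normal rank. Under two explicit conditions, the output matches the whole spectrum, with multiplicities.
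\end{abstract}

\section{Introduction}

We study the eigenvalue problem for a matrix polynomial
\[
 P(z)=A_0+zA_1+\cdots+z^mA_m,\qquad A_i\in\C^{n\times n},
\]
with emphasis on the \emph{singular} case $\det P(z)\equiv0$. The \emph{normal rank} $r$ is the largest rank attained by $P(z)$, and $\lambda_0$ is an eigenvalue if $\rank P(\lambda_0)<r$. Singular problems arise, for example, in control theory and from multiparameter eigenvalue problems; see~\cite{EKN,HMP1}.

An arbitrarily small perturbation can destroy the eigenvalues of a singular problem. Wilkinson~\cite{W} noticed that the QZ algorithm usually finds them anyway, mixed with spurious ones. De Ter\'an, Dopico, and Moro~\cite{DDM,DD} derived the leading terms of the eigenvalues of $P+\eps E$ for generic $E$ and $\eps\to0$. Lotz and Noferini~\cite{LN} determined the distribution of the first-order term for a simple eigenvalue and random $E$, and based their \emph{weak condition numbers} on it.

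The classical numerical method, the staircase algorithm~\cite{VD}, relies on a sequence of rank decisions that can fail~\cite{EM}. Randomization offers an alternative. Kressner and \v{S}ain Glibi\'c~\cite{KS}, whose work is our starting point, add a small random perturbation and discard the eigenvalues that turn out to be ill-conditioned. Hochstenbach, Mehl, and Plestenjak~\cite{HMP1,HMP2,HMP3} use random modifications that preserve the eigenvalues in exact arithmetic but require the normal rank. Kressner and Plestenjak~\cite{KP} bounded the condition numbers of simple eigenvalues after such modifications.

The probabilistic accuracy guarantees in this line of work are first-order statements about simple eigenvalues. A solver, however, cannot let $\eps$ tend to zero, because $\eps$ has to dominate roundoff. The distinction matters: even for a regular problem, first-order bounds can fail at arbitrarily small $\eps$ (Example~1 in Section~\ref{s:ex}). To our knowledge, none of these methods has been proved to return the true eigenvalues and reject the spurious ones at a given precision.

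Our results address both the perturbation theory and the computation. Below, $\delta$ is a failure probability and $K$ is a polynomial in $mn/\delta$ that does not depend on $P$ or $\eps$.
\begin{enumerate}
\item[(C1)] Theorem~\ref{t:main} determines, up to the factor $K$ from above and below, the distances from any fixed point to \emph{all} eigenvalues of $P+\eps E$, true or spurious. It holds for every $P$ and $\eps>0$, for real and complex Gaussian $E$, and under any further perturbation of norm at most $\eps/K$.
\item[(C2)] Corollary~\ref{c:chains} shows that Jordan chains of length at most $\ell$ and condition number $\kappa$ give rise to perturbed eigenvalues within distance $2(K\kappa\eps)^{1/\ell}$. The other eigenvalues and the singular part play no role.
\item[(C3)] Theorems~\ref{t:alg} and~\ref{t:exact} prove that a simple algorithm, which perturbs twice and keeps the eigenvalues that agree, solves the singular problem in the presence of worst-case rounding errors.
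\end{enumerate}

The deterministic radii in (C1) come from a regularized determinant. For matrices, such determinants are a standard tool in the theory of the Brown measure~\cite{HS}, and they are used to describe the bulk of noisy spectra as $n\to\infty$~\cite{Sn,VZ}. Here we need to resolve single eigenvalues at distances as small as $\eps$. The new ingredient that makes this possible is a sharp stability inequality, Theorem~\ref{t:stab}. Smallest singular value bounds for randomly perturbed matrices enter in the same spirit as in pseudospectral shattering~\cite{BKMS,BGKS}. The proof of (C2) counts eigenvalues by the rank of a matrix of contour integrals, as in~\cite{Beyn}. Testing computed eigenvalues by perturbing the problem is a known heuristic, mentioned for instance in~\cite{LN}; our contribution in (C3) is its analysis.

\section{Definitions and preliminaries}

Matrix polynomials are $n\times n$ of grade $m\ge1$ unless stated otherwise, so $A_m$ may vanish. We set $N=mn$, write $\|\cdot\|$ for the Euclidean and spectral norms, and write $\D(z_0,\rho)$ for an open disc. Let
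\[
 \Lambda(z)=[1,z,\ldots,z^m]^T,\quad \omega(z)=\|\Lambda(z)\|,\quad
 \underline P=[A_0,\ldots,A_m],\quad \|P\|=\|\underline P\|.
\]
Then $P(z)=\underline P(\Lambda(z)\otimes I)$ and $\|P(z)\|\le\omega(z)\|P\|$. Since $\Lambda'=D\Lambda$ for a constant matrix $D$ of norm $m$,
\begin{equation}\label{e:shift}
 \|\Lambda'(z)\|\le m\omega(z),\qquad \Lambda(z+h)=e^{hD}\Lambda(z),\qquad \omega(z+h)\le e^{m|h|}\omega(z).
\end{equation}
In particular, $\omega(z)\le e\sqrt{m+1}$ for $|z|\le1+1/m$.

The Smith form provides unimodular $U,V$ with $U^TPV=\diag(p_1,\ldots,p_r,0,\ldots,0)$. The nonzero orders of vanishing of $p_1,\ldots,p_r$ at $\lambda_0$ are its \emph{partial multiplicities}. Eigenvalues are always counted with the sum of these. The Smith form also gives
\begin{equation}\label{e:FG}
 P(z)=F(z)\diag(p_1(z),\ldots,p_r(z))\,G(z),
\end{equation}
where the polynomial factors $F$ and $G$ have rank $r$ at every $z$. The spaces $\ker G(z)$ and $\ker F(z)^*$ are the right and left \emph{singular spaces}. They equal $\ker P(z)$ and $\ker P(z)^*$ unless $z$ is an eigenvalue. If $\lambda_0$ is simple and $X_0,Y_0$ are orthonormal bases of $\ker P(\lambda_0)$ and $\ker P(\lambda_0)^*$, then $Y_0^*P'(\lambda_0)X_0$ has rank one. The weak condition numbers of $\lambda_0$ are governed by the reciprocal of
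\[
 \gamma_P=\|Y_0^*P'(\lambda_0)X_0\|/\omega(\lambda_0);
\]
see~\cite{LN,KS}.

At $z=\infty$ these notions are defined through $\rev P(z)=z^mP(1/z)$. Including $\infty$, there are at most $N$ eigenvalues. On the Riemann sphere we use the chordal distance $\dist(z,w)=|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}$. If $|z|\le1$ and $\dist(z,w)\le1/4$, then $\dist(z,w)\le|z-w|\le4\dist(z,w)$. Reversal, together with $z\mapsto1/z$, preserves chordal distances, $\|P\|$, the singular spaces and the singular values of $P(z)/\omega(z)$.

Throughout, $0<\delta<1$. We call a quantity \emph{moderate} if it is at most $(2N/\delta)^c$ for an absolute constant $c$. This notion is unaffected if $\delta$ is replaced by $\delta/(4N)$.

\subsection{Random perturbations}

The coefficients of $E(z)=\sum_{i=0}^m z^iE_i$ have independent centered Gaussian entries of variance $v^2=1/((m+1)n^2)$. The entries may be all real or all complex.

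\begin{lemma}\label{l:small}
Let $b=2n^{5/2}\sqrt{m+1}$, $z\in\C$, and $t>0$.
\begin{enumerate}
\item[(a)] $\mathbb P(\|E\|>t)\le t^{-2}$.
\item[(b)] $\mathbb P(\sigma_{\min}(M+E(z))\le t\omega(z))\le bt$ for every $M\in\C^{n\times n}$.
\item[(c)] $\mathbb P(\sigma_{\min}(Y_0^*E(z)X_0)<t\omega(z))\le bt$ for all $X_0,Y_0\in\C^{n\times k}$ with orthonormal columns.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\mathbb E\|\underline E\|_F^2=1$. In the event of (b), some column of $M+E(z)$ is within $\sqrt n\,t\omega$ of the span of the others. Condition on these other columns and let $w$ be a unit vector orthogonal to them. For the remaining column $j$, the Gaussian variable $w^*E(z)e_j$ has second moment $v^2\omega^2$. Its real or its imaginary part therefore has density at most $1/(\sqrt\pi v\omega)$. Summing over $j$ bounds the probability by $2n^{3/2}t/(\sqrt\pi v)\le bt$.

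For (c), complete $X_0,Y_0$ to unitary matrices by $X_1,Y_1$. Block elimination shows that
\[
 \limsup_{s\to\infty}\sigma_{\min}(sY_1X_1^*+E(z))\le\sigma_{\min}(Y_0^*E(z)X_0).
\]
Now apply (b) and Fatou's lemma.
\end{proof}

\subsection{The regularized spectrum}

Let $W(z)$ be a holomorphic matrix function with $n$ columns that are linearly independent at every $z$. Set
\[
 u_W=\tfrac12\log\det(W^*W),\qquad \Pi=WW^\dagger,\qquad T=(I-\Pi)W'W^\dagger .
\]
Differentiation with respect to the real and imaginary parts $\xi_1,\xi_2$ of the variable gives
\begin{equation}\label{e:T}
 \partial_{\xi_1}\Pi=T+T^*,\qquad \partial_{\xi_2}\Pi=\ii(T-T^*),\qquad \nabla^2u_W=2\|T\|_F^2 .
\end{equation}
We let $\mu_W$ be the measure with density $\nabla^2u_W/(2\pi)=\|T\|_F^2/\pi$. With $\langle\cdot\rangle$ denoting the mean over $\varphi\in[0,2\pi]$, Green's formula reads
\begin{equation}\label{e:green}
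 \mu_W(\D(z_0,e^s))=\frac{\mathrm d}{\mathrm ds}\big\langle u_W(z_0+e^{s+\ii\varphi})\big\rangle .
\end{equation}

\begin{definition}
For $\eps>0$, the \emph{regularized spectrum} $\mu_{P,\eps}$ is the measure $\mu_W$ for
\[
 W_{P,\eps}(z)=\begin{bmatrix}P(z)\\ \eps\Lambda(z)\otimes I\end{bmatrix},\qquad
 u_W(z)=\tfrac12\sum_{i=1}^n\log\big(\sigma_i(P(z))^2+\eps^2\omega(z)^2\big).
\]
For $j=1,\ldots,N$, the radius $\rho_j(z_0,\eps)$ is defined by $\mu_{P,\eps}(\D(z_0,\rho_j))=j-\frac12$.
\end{definition}

We have $u_W=N\log|z|+O(1)$ as $z\to\infty$, so the total mass is $N$. The function~\eqref{e:green} is real analytic and nondecreasing from $0$ to $N$, hence strictly increasing. The radii are therefore well defined. They involve only singular values, and no knowledge of $r$.

\subsection{Linearization}

The first companion form of $P$ is the $N\times N$ pencil
\[
 C(z)=z\diag(A_m,I,\ldots,I)+\begin{bmatrix}A_{m-1}&\cdots&A_1&A_0\\-I&&&0\\&\ddots&&\vdots\\&&-I&0\end{bmatrix}.
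\]
We use the following consequence of the backward error analysis by Dopico, Lawrence, P\'erez, and Van Dooren~\cite[Section 5]{DLPV}; a first-order version goes back to~\cite{VDD}.

\begin{theorem}[\cite{DLPV}]\label{t:DLPV}
There is an absolute constant $c$ with the following property. If $\|P\|\le1$ and $\widehat C$ is a pencil with $\|\widehat C-C\|\le(2N)^{-c}$, then $\widehat C$ is a strong linearization of a polynomial $\widehat P$ of grade $m$ with $\|\widehat P-P\|\le(2N)^c\|\widehat C-C\|$. In particular, $\rank\widehat C(z)=N-n+\rank\widehat P(z)$ for all $z\in\C$.
\end{theorem}

\section{Location of the perturbed eigenvalues}

Our main result says that the regularized spectrum locates the perturbed eigenvalues at all scales.

\begin{theorem}\label{t:main}
There is a number $K=O(N^{10}\delta^{-3})$, depending only on $m,n,\delta$, such that the following holds for every matrix polynomial $P$, every $\eps>0$, and every $z_0\in\C$. With probability at least $1-\delta$, every polynomial
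\[
 Q=P+\eps E+\Delta,\qquad \|\Delta\|\le\eps/K,
\]
is regular with $N$ finite eigenvalues, and their distances $d_1\le\cdots\le d_N$ from $z_0$ satisfy
\[
 K^{-1}\rho_j(z_0,\eps)\le d_j\le K\rho_j(z_0,\eps),\qquad j=1,\ldots,N.
\]
\end{theorem}

Note that $\Delta$ may depend on $E$. To prove the theorem we first show that the radii, unlike eigenvalues, are stable under changes of $P$ and $\eps$. We then show that on suitable discs, $\mu_{Q,\eps'}$ counts the eigenvalues of $Q$ for an $\eps'$ that is only moderately smaller than $\eps$.

\subsection{Stability of the regularized spectrum}

\begin{theorem}\label{t:stab}
Let $W$ be a matrix polynomial with full column rank at every point. Let $S$ be an invertible constant matrix and $\chi=\|S\|\|S^{-1}\|$. Then, for all $z_0$ and $\rho$,
\[
 \mu_W(\D(z_0,\rho/\chi))\le\mu_{SW}(\D(z_0,\rho))\le\mu_W(\D(z_0,\chi\rho)).
\]
\end{theorem}
\begin{proof}
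Scalar factors and unitary left factors do not change $\mu_W$. By the polar decomposition we may assume that $S=e^H$, with $H$ Hermitian and $0\preceq H\preceq hI$, where $h=\log\chi$. Let $\Pi=\Pi(s,\varphi,t)$ be the orthogonal projector onto the range of $e^{tH}W(z_0+e^{s+\ii\varphi})$, and put
\[
 f(s,t)=\big\langle u_{e^{tH}W}(z_0+e^{s+\ii\varphi})\big\rangle .
\]
By~\eqref{e:green}, $\partial_sf$ is the mass of $\D(z_0,e^s)$ under $\mu_{e^{tH}W}$. We claim that
\begin{equation}\label{e:key}
 |\partial_t\partial_sf|\le h\,\partial_s^2f .
\end{equation}
Apply~\eqref{e:T} in the holomorphic coordinate $s+\ii\varphi$. Since $T\Pi=T$ and $\Pi T=0$, we get
\[
 \|\partial_\varphi\Pi\|_F^2=2\|T\|_F^2,\qquad \partial_s\Pi=-\ii\,[\partial_\varphi\Pi,\Pi].
\]
Expand $\Pi=\sum_{k\in\mathbb Z}\Pi_ke^{\ii k\varphi}$, where $\Pi_{-k}=\Pi_k^*$. The second $\varphi$-derivative of a periodic function has mean zero, so
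\[
 \partial_s^2f=\big\langle\|\partial_\varphi\Pi\|_F^2\big\rangle=2\sum_{k\ge1}k^2\|\Pi_k\|_F^2 .
\]
Differentiating the determinant gives $\partial_tf=\langle\tr(H\Pi)\rangle$, and hence
\[
 \partial_s\partial_tf=\tr\big(H\langle-\ii[\partial_\varphi\Pi,\Pi]\rangle\big)
 =2\sum_{k\ge1}k\big(\tr(H\Pi_k\Pi_k^*)-\tr(H\Pi_k^*\Pi_k)\big).
\]
Both traces in the $k$th term lie in $[0,h\|\Pi_k\|_F^2]$. As $k\le k^2$, this proves~\eqref{e:key}.

It follows that $(\partial_sf)(s+ht,t)$ is nondecreasing in $t$ and $(\partial_sf)(s-ht,t)$ is nonincreasing in $t$. Comparing $t=0$ with $t=1$ gives both inequalities.
\end{proof}

The factor $\chi$ is attained for $W=[z,1]^T$, $z_0=0$, and diagonal $S$. It does not depend on the number of columns, whereas a direct comparison of the determinants would lose $\chi^n$. The Fourier argument is akin to the proof of the isoperimetric inequality for the symplectic action~\cite{MS}.

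\begin{corollary}\label{c:stab}
Let $\|Q-P\|\le a\eps$, $0<\eps'\le\eps$, and $\chi=(1+a)^2\eps/\eps'$. Then
\[
 \mu_{P,\eps}(\D(z_0,\rho/\chi))\le\mu_{Q,\eps'}(\D(z_0,\rho))\le\mu_{P,\eps}(\D(z_0,\chi\rho)).
\]
\end{corollary}
\begin{proof}
We have
\[
 W_{Q,\eps'}=\begin{bmatrix}I&0\\0&(\eps'/\eps)I\end{bmatrix}\begin{bmatrix}I&(\underline Q-\underline P)/\eps\\0&I\end{bmatrix}W_{P,\eps},
\]
and the two factors have condition numbers at most $\eps/\eps'$ and $(1+a)^2$.
\end{proof}

\subsection{Counting the perturbed eigenvalues}

The next lemma is the probabilistic input. A net argument would bring in $\|P\|/\eps$; we avoid this by using subharmonicity.

\begin{lemma}\label{l:annulus}
Fix $P$, $\eps>0$, $z_0$, and $\rho>0$, and let $B=2\cdot10^4(N+1)^4b/\delta^2$. With probability at least $1-\delta$ there are radii $\rho\le s_1<s_2\le2\rho$ with $\log(s_2/s_1)\ge1/(5(N+1))$ such that every $Q=P+\eps E+\Delta$ with $\|\Delta\|\le\eps/B$ satisfies
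\begin{equation}\label{e:good}
 \sigma_{\min}(Q(z))\ge\eps\omega(z)/B\qquad\text{for } s_1\le|z-z_0|\le s_2 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:small}(b), $Q_0=P+\eps E$ is almost surely regular, and $g(z)=\eps\omega(z)\|Q_0(z)^{-1}\|$ satisfies $\mathbb P(g(z)\ge t)\le b/t$. Thus $\mathbb E\,g(z)^{1/2}\le2\sqrt b$. By Markov's inequality, with probability at least $1-\delta$ the integral of $g^{1/2}$ over the annulus $\rho<|z-z_0|<2\rho$ is at most $6\pi\rho^2\sqrt b/\delta$.

Divide this annulus into $N+1$ open annuli of width $2w=\rho/(N+1)$. One of them contains no eigenvalue of $Q_0$. There $g$ is the norm of the holomorphic function $\eps\Lambda\otimes Q_0^{-1}$, so $g^{1/2}$ is subharmonic. Let $s_1$ and $s_2=s_1+w$ bound its middle half. Averaging over discs of radius $w/2$ gives, on this middle half,
\[
 g(z)^{1/2}\le\frac4{\pi w^2}\cdot\frac{6\pi\rho^2\sqrt b}{\delta}=\frac{96(N+1)^2\sqrt b}{\delta}.
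\]
Hence $g\le B/2$ there, and subtracting $\|\Delta(z)\|\le\eps\omega(z)/B$ yields~\eqref{e:good}. Finally, $s_2/s_1\ge1+1/(4(N+1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $B$ be the constant of Lemma~\ref{l:annulus} for the failure probability $\delta/(4N)$, and set
\[
 a=1+\sqrt{2/\delta},\quad \alpha=(10n(N+1))^{-1/2},\quad \eps'=\alpha\eps/B,\quad \chi=(1+a)^2B/\alpha,\quad K=2\chi .
\]
Then $K=O(N^{10}\delta^{-3})$. With probability at least $1-\delta$, we have $\|E\|\le a-1$ and the conclusion of Lemma~\ref{l:annulus} holds for the $2N$ deterministic values $\rho=\chi\rho_j$ and $\rho=\rho_j/(2\chi)$. On this event let $\|\Delta\|\le\eps/K$, so that $\|Q-P\|\le a\eps$.

Consider one of the annuli in~\eqref{e:good}, and let $\nu$ be the number of eigenvalues of $Q$ that it encloses. On the annulus,
\[
 0\le u_{W_{Q,\eps'}}-\log|\det Q|=\frac12\sum_{i=1}^n\log\Big(1+\frac{(\eps'\omega)^2}{\sigma_i(Q)^2}\Big)\le\frac{n\alpha^2}2 .
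\]
Take means over the two boundary circles and subtract. Jensen's formula and~\eqref{e:green} give
\[
 \Big|\int_{s_1}^{s_2}\big(\mu_{Q,\eps'}(\D(z_0,s))-\nu\big)\frac{\mathrm ds}s\Big|\le\frac{n\alpha^2}2\le\frac14\log\frac{s_2}{s_1}.
\]
Therefore $\mu_{Q,\eps'}(\D(z_0,s_1))-\frac14\le\nu\le\mu_{Q,\eps'}(\D(z_0,s_2))+\frac14$. By Corollary~\ref{c:stab},
\[
 \mu_{P,\eps}(\D(z_0,s_1/\chi))-\tfrac14\le\nu\le\mu_{P,\eps}(\D(z_0,\chi s_2))+\tfrac14 .
\]
For $\rho=\chi\rho_j$ the left-hand side is at least $j-\frac34$. So $\nu\ge j$ and $d_j\le2\chi\rho_j$. For $\rho=\rho_j/(2\chi)$ the right-hand side is at most $j-\frac14$. So $\nu\le j-1$ and $d_j\ge\rho_j/(2\chi)$.
\end{proof}

\subsection{Relation to weak condition numbers}

The first-order theory is recovered as $\eps\to0$, and it turns out to be an upper bound for all $\eps$.

\begin{proposition}\label{p:gamma}
If $\lambda_0$ is a simple finite eigenvalue, then $\rho_1(\lambda_0,\eps)/\eps$ is nonincreasing in $\eps$ and tends to $1/\gamma_P$ as $\eps\to0$. In particular, $\rho_1(\lambda_0,\eps)\le\eps/\gamma_P$ for every $\eps>0$.
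\end{proposition}
\begin{proof}
Monotonicity is Corollary~\ref{c:stab} with $Q=P$ and $a=0$. Let $[X_1,X_0]$ be unitary, with $X_0$ a basis of $\ker P(\lambda_0)$. Constant invertible right factors do not change $\mu_W$. As $\eps\to0$,
\[
 W_{P,\eps}(\lambda_0+\eps\zeta)\,[X_1,\eps^{-1}X_0]\longrightarrow
 \begin{bmatrix}P(\lambda_0)X_1&\zeta P'(\lambda_0)X_0\\0&\Lambda(\lambda_0)\otimes X_0\end{bmatrix},
\]
locally uniformly in $\zeta$, with derivatives. The Gram determinant of the limit is a positive constant times $1+\gamma_P^2|\zeta|^2$. Hence $\mu_{P,\eps}(\D(\lambda_0,\eps R))\to\gamma_P^2R^2/(1+\gamma_P^2R^2)$, which equals $\frac12$ at $R=1/\gamma_P$.
\end{proof}

By Theorem~\ref{t:main}, the error in $\lambda_0$ for small $\eps$ is thus $\eps/\gamma_P$ up to a moderate factor, also when $E$ is real and $\lambda_0$ is not. Up to such factors, this answers the question about real perturbations left open in~\cite[Section 2.1]{KS}. Some polynomial dependence on $1/\delta$ is unavoidable, by the lower bound in~\cite[Theorem 3.1]{KS}.

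\section{Error bounds from Jordan chains}

We now bound the error of an arbitrary finite eigenvalue $\lambda_0$ in terms of classical local data. Write $\zeta=z-\lambda_0$.

\begin{definition}\label{d:dual}
A \emph{dual system of Jordan chains} of lengths $\ell_1,\ldots,\ell_g\ge1$ at $\lambda_0$ consists of vector polynomials $x_i,y_i$ of degree less than $\ell_i$ such that
\[
 Px_i=O(\zeta^{\ell_i}),\qquad y_k^TP=O(\zeta^{\ell_k}),\qquad y_k^TPx_i=\delta_{ik}\zeta^{\ell_i}+O(\zeta^{\ell_i+\ell_k}).
\]
With $X=[x_1,\ldots,x_g]$ and $Y=[y_1,\ldots,y_g]$, its condition number is
\[
 \kappa=\omega(\lambda_0)\max_{|\zeta|\le1}\|X(z)\|\max_{|\zeta|\le1}\|Y(z)\|.
\]
We write $\ell=\max_i\ell_i$.
\end{definition}

The $x_i$ and $y_i$ are root polynomials in the sense of~\cite{DN}. A dual system exists for every subfamily of the partial multiplicities. To see this, take the corresponding columns of $U$ and $V$ in the Smith form, divide the latter by $p_i/\zeta^{\ell_i}$, and truncate the Taylor series. For a simple eigenvalue one can achieve $\kappa=1/\gamma_P$.

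The following deterministic statement is a Rouch\'e theorem for singular problems. In contrast to the theorem of Gohberg and Sigal~\cite{GS}, only the perturbed polynomial has to be invertible on the contour.

\begin{theorem}\label{t:rouche}
Let a dual system of $P$ at $\lambda_0$ be given. Let $Q=P+\Gamma$ be invertible on the circle $|\zeta|=\rho\le1$, and put $\Theta=\Gamma-\Gamma Q^{-1}\Gamma$. If
\[
 \kappa\max_{|\zeta|=\rho}\|\Theta(z)\|<\omega(\lambda_0)\rho^\ell,
\]
then $Q$ has at least $\ell_1+\cdots+\ell_g$ eigenvalues in $\D(\lambda_0,\rho)$.
\end{theorem}
\begin{proof}
Substituting $P=Q-\Gamma$ gives the identity
\begin{equation}\label{e:id}
 PQ^{-1}P=P-\Theta .
\end{equation}
For $0\le q<\ell_k$ and $0\le p<\ell_i$, define
\[
 \mathcal H_{(k,q),(i,p)}=\frac1{2\pi\ii}\oint_{|\zeta|=\rho}\big(\zeta^{-1-q}y_k^TP\big)\,Q^{-1}\big(\zeta^{p-\ell_i}Px_i\big)\dd z .
\]
Both expressions in parentheses are polynomials. By the Smith form of $Q$, its inverse is a sum of polynomial rank-one matrices, each divided by an invariant polynomial of $Q$. A zero of order $d$ of one of these denominators contributes a residue of rank at most $d$ to $\mathcal H$, because the residue involves only $d$ Taylor coefficients of a scalar function on each side. So $\rank\mathcal H$ is at most the number of eigenvalues of $Q$ in the disc. It remains to show that $\mathcal H$ is invertible.

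Insert~\eqref{e:id}. By Definition~\ref{d:dual} and $p-q-1+\ell_k\ge0$, the term $P$ contributes the identity matrix. Thus $\mathcal H=I-\mathcal R$, where, with $\zeta=\rho e^{\ii\varphi}$,
\[
 \rho^{q-p}\,\mathcal R_{(k,q),(i,p)}=\big\langle e^{\ii(p-q)\varphi}\,y_k^T\Theta x_i\,\zeta^{-\ell_i}\big\rangle .
\]
The matrix on the left is similar to $\mathcal R$. The one on the right is a compression of multiplication by $Y^T\Theta X\diag(\zeta^{-\ell_i})$ on $L^2$ of the circle, so its norm is less than one. Hence $\mathcal H$ is invertible.
\end{proof}

Theorem~\ref{t:rouche} applies to the actual backward error $\Gamma$ of any solver. It shows that a well-conditioned eigenvalue can be lost only if $\sigma_{\min}(Q(z))$ is much smaller than $\|\Gamma\|$ somewhere on every small circle around it. A random perturbation rules this out.

\begin{corollary}\label{c:chains}
There is a moderate $K$ such that the following holds. Let a dual system at $\lambda_0$ be given, and suppose that $\rho=(K\kappa\eps)^{1/\ell}\le1/(2m)$. With probability at least $1-\delta$, every $P+\eps E+\Delta$ with $\|\Delta\|\le\eps/K$ has at least $\ell_1+\cdots+\ell_g$ eigenvalues in $\D(\lambda_0,2\rho)$.
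\end{corollary}
\begin{proof}
Take $a=1+\sqrt{2/\delta}$, take $B$ from Lemma~\ref{l:annulus} for the failure probability $\delta/2$, and let $K=3(a+a^2B)$. With probability at least $1-\delta$, we have $\|\eps E+\Delta\|\le a\eps$, and~\eqref{e:good} holds on a circle of radius $s_1\in[\rho,2\rho]$. On this circle $\|\Theta(z)\|\le(a+a^2B)\eps\omega(z)<K\eps\omega(\lambda_0)$ by~\eqref{e:shift}. Apply Theorem~\ref{t:rouche}.
\end{proof}

For a simple eigenvalue and $\Delta=0$, the same identity gives small constants.

\begin{corollary}\label{c:simple}
Let $E$ be complex, let $\lambda_0$ be a simple finite eigenvalue, and let $0<t\eps/\gamma_P\le1/m$. The probability that $P+\eps E$ has no eigenvalue within distance $t\eps/\gamma_P$ of $\lambda_0$ is at most $12\sqrt n/t$.
\end{corollary}
\begin{proof}
Let $\rho=t\eps/\gamma_P$. Choose unit null vectors $x,y$ of $P(\lambda_0)$, $P(\lambda_0)^*$ with $|y^*P'(\lambda_0)x|=\gamma_P\omega(\lambda_0)$. If $Q=P+\eps E$ has no eigenvalue in the closed disc of radius $\rho$, then $\zeta^{-2}y^*PQ^{-1}Px$ is holomorphic there. Integrating~\eqref{e:id} over the boundary gives $t\eps\omega(\lambda_0)\le\langle|y^*\Theta x|\rangle$.

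For fixed $z$ we have $\Theta=\eps v\omega(z)\big(Z-Z(M+Z)^{-1}Z\big)$, where $M$ is deterministic and $Z$ has standard complex Gaussian entries. It is known that $\mathbb P(\sigma_{\min}(M+Z)\le s)\le ns^2$ for every $M$~\cite{BKMS}. So the $L^{3/2}$ norm of $\|(M+Z)^{-1}\|$ is at most $4^{2/3}\sqrt n$. The $L^6$ norms of $\|Zx\|$ and $\|y^*Z\|$ are at most $\sqrt{n+1}$. H\"older's inequality and~\eqref{e:shift} yield
\[
 \mathbb E|y^*\Theta x|\le e\,\eps v\omega(\lambda_0)\big(1+4^{2/3}(n+1)\sqrt n\big)\le12\sqrt n\,\eps\omega(\lambda_0).
\]
Markov's inequality finishes the proof.
\end{proof}

\section{Computation of eigenvalues}

Theorem~\ref{t:main} suggests a criterion for classifying computed eigenvalues. The distance from a computed eigenvalue $\lambda$ to the spectrum of an independently perturbed problem estimates $\rho_1(\lambda,\eps)$ from both sides. This leads to Algorithm~\ref{a:main}, which needs neither eigenvectors nor the normal rank.

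\begin{algorithm}[H]
\caption{Eigenvalues of a possibly singular matrix polynomial}\label{a:main}
\begin{algorithmic}[1]
\REQUIRE $P$ with $\|P\|\le1$, perturbation size $\eps$, tolerance $\tau$
\STATE Draw $E$ and compute the eigenvalues $\lambda_1,\ldots,\lambda_N$ of $P+\eps E$
\STATE Draw $E'$ independently and compute the eigenvalues $\lambda_1',\ldots,\lambda_N'$ of $P+\eps E'$
\RETURN all $\lambda_i$ with $\min_k\dist(\lambda_i,\lambda_k')\le\tau$
\end{algorithmic}
\end{algorithm}

We assume that the computed values are the exact eigenvalues of $P+\eps E+\Delta$ and $P+\eps E'+\Delta'$, where $\|\Delta\|,\|\Delta'\|\le\eta$, and that $E'$ is independent of the first run. Otherwise the errors are arbitrary and may depend on the random draws. This covers errors in the data and in generating $E,E'$. By Theorem~\ref{t:DLPV}, it also covers a backward stable solver such as QZ applied to the companion form, with $\eta$ equal to the unit roundoff times a polynomial in $N$. Real data can be treated in real arithmetic.

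\subsection{Guarantees for arbitrary input}

For each eigenvalue $\lambda_0$ of $P$, fix a dual system of Jordan chains. If $|\lambda_0|>1$, including $\lambda_0=\infty$, take a dual system of $\rev P$ at $1/\lambda_0$.

\begin{theorem}\label{t:alg}
There is a moderate $K$ such that, if $\eta\le\eps/K$ and $\tau\le1/K$, the following statements hold with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] For every eigenvalue $\lambda_0$ with $(K\kappa\eps)^{1/\ell}\le\tau/4$, Algorithm~\ref{a:main} returns at least $\ell_1+\cdots+\ell_g$ values within chordal distance $2(K\kappa\eps)^{1/\ell}$ of $\lambda_0$.
\item[(b)] Every returned value $\lambda$ is an eigenvalue of a polynomial $P_\lambda$ that has the same normal rank as $P$ and satisfies $\|P_\lambda-P\|\le K\tau$.
\end{enumerate}
\end{theorem}

The condition on the normal rank is what gives (b) its content, since every spurious value is an eigenvalue of a nearby regular polynomial. With $\eps=K\eta$, part (a) gives the error $2K^2\kappa\eta$ for semisimple eigenvalues, which is linear in the unit roundoff. The proof of (b) requires the following lemma.

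\begin{lemma}\label{l:back}
There is an absolute constant $c$ with the following property. Let $\|P\|\le1$, $|z|\le1+1/m$, $\|x\|,\|y\|\le1$, and $g=|y^*P'(z)x|>0$. If
\[
 \|P(z)x\|\le\beta g,\qquad\|y^*P(z)\|\le\beta g,\qquad\beta\le(2N)^{-c},
\]
then $z$ is an eigenvalue of some $\widehat P$ with the same normal rank as $P$ and $\|\widehat P-P\|\le(2N)^c\beta$.
\end{lemma}
\begin{proof}
First suppose that the three conditions on $x$ and $y$ hold for a square pencil $C$ with $\|C'\|\le1$ in place of $P$. In the Kronecker form of $C$, put the right singular and regular blocks first and the left singular blocks last. Triangularizing the transformation matrices shows that, after a unitary equivalence,
\[
 C=\begin{bmatrix}C_{11}&C_{12}\\0&C_{22}\end{bmatrix},
\]
where $C_{11}$ has $p$ rows, $C_{22}$ has $q$ columns, and $p+q$ is the normal rank. Every matrix with this zero pattern has rank at most $p+q$. The rank is smaller if the $(1,1)$ block has dependent rows or the $(2,2)$ block has dependent columns.

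Let $y_1$ consist of the first $p$ entries of $y$, and $x_2$ of the last $q$ entries of $x$. The zero pattern gives $g\le\|y_1\|+\|x_2\|$. If $\|y_1\|\ge g/2$, then $\Gamma=-y_1y_1^*C_{11}(z)/\|y_1\|^2$ has norm at most $2\beta$, and $y_1^*(C_{11}(z)+\Gamma)=0$. Choose $z_1$ with $|z_1|\le1$, $|z-z_1|\ge1/2$, and $\rank C(z_1)=p+q$. Let $\phi$ be the linear function with $\phi(z)=1$ and $\phi(z_1)=0$, and add $\phi\Gamma$ to $C_{11}$. The resulting pencil is within $6\beta$ of $C$. It has normal rank $p+q$ and smaller rank at $z$. If $\|x_2\|\ge g/2$, modify $C_{22}$ in the same way.

Now let $C$ be the companion form of $P$. Put $P_0=I$, $P_j(z)=z^jA_m+\cdots+A_{m-j}$ for $j\ge1$, and
\[
 x_L=[z^{m-1},\ldots,1]^T\otimes x,\qquad y_L^*=y^*[P_0(z),\ldots,P_{m-1}(z)].
\]
Then $C(z)x_L=e_1\otimes P(z)x$ and $y_L^*C(z)=e_m^T\otimes y^*P(z)$. Differentiate the first identity and multiply by $y_L^*$. Since the last block of $x_L$ is constant, this gives $y_L^*C'x_L=y^*P'(z)x$. Both vectors have norm at most $\sqrt m\,\omega(z)$. After division by this number, they satisfy the hypotheses for $C$ with $\sqrt m\,\omega(z)\beta$ in place of $\beta$. Apply the first part and then Theorem~\ref{t:DLPV}.
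\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Apply Corollary~\ref{c:chains} to both runs at each eigenvalue of $P$, with failure probability $\delta/(3N)$ and after reversal where necessary. Under the hypothesis of (a), both runs produce at least $\ell_1+\cdots+\ell_g$ values within $2(K\kappa\eps)^{1/\ell}\le\tau/2$ of $\lambda_0$. Those of the first run are therefore returned.

For (b), condition on the first run. Apply Theorem~\ref{t:main} to the second run at each $\lambda_i$, or at $1/\lambda_i$ after reversal if $|\lambda_i|>1$, with failure probability $\delta/(3N)$. Denote its constant by $K_1$. Let $\lambda$ be returned; we may assume $|\lambda|\le1$. Then $d_1\le4\tau$, so $\rho_1(\lambda,\eps)\le R:=4K_1\tau$. The disc $\D(\lambda,R)$ has mass at least $\frac12$, so it contains a point $z$ where the density $\|T\|_F^2/\pi$ of $\mu_{P,\eps}$ is at least $1/(2\pi R^2)$. As $\rank T\le n$, we get $\|T\|\ge t:=1/(R\sqrt{2n})$. For large enough $K$, we have $R\le1/m$ and $t\ge2m$.

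Write $W=W_{P,\eps}(z)$. By the definition of $T$, there are vectors $\tilde x$ and $w$ with
\[
 \|W\tilde x\|=\|w\|=1,\qquad w^*W=0,\qquad|w^*W'\tilde x|\ge t.
\]
Let $x=\eps\tilde x$ and let $y$ consist of the first $n$ entries of $w$. From $\|W\tilde x\|=1$ we obtain $\|x\|\le1/\omega(z)\le1$ and $\|P(z)x\|\le\eps$. From $w^*W=0$ we obtain $\|y^*P(z)\|\le\eps\omega(z)$. By~\eqref{e:shift}, the lower block of $W'\tilde x$ has norm at most $m$, so
\[
 |y^*P'(z)x|\ge\eps(t-m)\ge\eps t/2 .
\]
Lemma~\ref{l:back} applies with $\beta=2\omega(z)/t$, which is a moderate multiple of $\tau$. It yields $\widehat P$ with eigenvalue $z$. The shifted polynomial $P_\lambda(\cdot)=\widehat P(\cdot+z-\lambda)$ has the same normal rank and the eigenvalue $\lambda$. By~\eqref{e:shift}, $\|P_\lambda-\widehat P\|\le(e^{mR}-1)\|\widehat P\|$, which is again a moderate multiple of $\tau$.
\end{proof}

\subsection{Recovery of the whole spectrum}

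Let $\mathcal U$ be the union of the open chordal discs of radius $\tau/(2N)$ around the eigenvalues of $P$. Every connected component of $\mathcal U$ has diameter at most $\tau$.

\begin{theorem}\label{t:exact}
There is a moderate $K$ such that the following holds. Let $\eta\le\eps/K$ and $\tau\le1/K$, and suppose that
\begin{enumerate}
\item[(i)] $\sigma_r(P(z))/\omega(z)\ge K\eps$ for all $z\notin\mathcal U$;
\item[(ii)] the orthogonal projectors onto the right singular spaces at $z$ and $w$ differ by at most $1/K$ in norm whenever $\dist(z,w)\le3\tau$, and likewise for the left singular spaces.
\end{enumerate}
Then, with probability at least $1-\delta$, the values returned by Algorithm~\ref{a:main} are in bijection with the finite and infinite eigenvalues of $P$, counted with multiplicity, and corresponding values have distance at most $\tau$.
\end{theorem}
\begin{proof}
Fix a point $z_0$ and let $\mathcal B$ be the closed chordal disc of radius $3\tau$ around it. We claim that, with probability at least $1-\delta/(3N)$, every $Q=P+\eps E+\Delta$ with $\|\Delta\|\le\eta$ has two properties. It has no eigenvalue in $\mathcal B\setminus\mathcal U$. If $z_0\in\mathcal U$, it has as many eigenvalues as $P$ in the component of $z_0$.

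By reversal, assume $|z_0|\le1$. Let $X_0,Y_0$ be orthonormal bases of the singular spaces at $z_0$, and let $M=Y_0^*E(z_0)X_0$. By Lemma~\ref{l:small}, $\|E\|$ and $\|M^{-1}\|$ are bounded by a moderate $b_1$ with the required probability. For $0\le t\le1$, put
\[
 \Gamma_t(z)=(1-t)(\eps E(z)+\Delta(z))+t\eps Y_0MX_0^* .
\]
On $\mathcal B$ we have $|z-z_0|\le12/K$. By~\eqref{e:shift}, there is a moderate $a$ such that, for all large enough $K$,
\[
 \|\Gamma_t(z)\|\le a\eps,\qquad\sigma_{\min}(Y_0^*\Gamma_t(z)X_0)\ge\eps/(2b_1),\qquad z\in\mathcal B .
\]
Suppose that $(P(z)+\Gamma_t(z))x=0$ for some $z\in\mathcal B\setminus\mathcal U$ and some unit vector $x$. Then $\|P(z)x\|\le a\eps$. By (i), $x$ is within $a/K$ of $\ker P(z)$, which is already impossible if $r=n$. By (ii), $x=X_0c+x'$ with $\|x'\|\le(a+1)/K$ and $\|c\|\ge1/2$. The vector $P(z)x$ is orthogonal to the left singular space at $z$, so (ii) also gives $\|Y_0^*P(z)x\|\le a\eps/K$. Hence
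\[
 \frac\eps{4b_1}\le\|Y_0^*\Gamma_t(z)X_0c\|\le\|Y_0^*P(z)x\|+\|\Gamma_t(z)x'\|\le\frac{a(a+2)\eps}K ,
\]
which is false for $K>4b_1a(a+2)$.

Thus $P+\Gamma_t$ is invertible on $\mathcal B\setminus\mathcal U$. This set contains the boundary of the component of $z_0$, so the number of eigenvalues in that component does not depend on $t$. For $t=1$, the factorization~\eqref{e:FG} gives
\[
 P+\Gamma_1=\begin{bmatrix}F&Y_0\end{bmatrix}\diag(p_1,\ldots,p_r,\eps M)\begin{bmatrix}G\\X_0^*\end{bmatrix}.
\]
The outer factors are invertible on $\mathcal B$ by (ii). So $P+\Gamma_1$ and $P$ have the same eigenvalues in $\mathcal B$, with the same multiplicities. This proves the claim.

Apply the claim to both runs at each eigenvalue of $P$. Conditionally on the first run, apply it also to the second run at each $\lambda_i$. These are at most $3N$ events. On their intersection, each component of $\mathcal U$ contains the correct number of values from each run, so every $\lambda_i\in\mathcal U$ is returned. A value $\lambda_i\notin\mathcal U$ is farther than $3\tau$ from all eigenvalues of $P$. The closed disc of radius $\tau$ around it then misses $\mathcal U$ and contains no $\lambda_k'$, so $\lambda_i$ is rejected.
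\end{proof}

For every $P$, both conditions can be met. Condition (ii) holds for small $\tau$, because the singular spaces vary smoothly on the Riemann sphere. Let $\ell$ be the largest partial multiplicity, or $\ell=1$ if there is no eigenvalue. By~\eqref{e:FG}, $\sigma_r(P(z))/\omega(z)$ is at least a constant times $\tau^\ell$ outside $\mathcal U$. Hence (i) holds with $\eps=K\eta$ and a tolerance $\tau=O(\eta^{1/\ell})$, where the implied constant depends on $P$ and $\delta$. The spectrum of a singular polynomial is therefore recovered to the same order of accuracy as that of a regular polynomial with the same Jordan structure.

\section{Examples}\label{s:ex}

The following examples can be worked out by hand. They show which features of the results are necessary.

\paragraph{Example 1.} Randomness is needed in Corollary~\ref{c:simple}, even for regular problems. Let $P(z)=zI-\diag(0,\beta I+J)$, where $J$ is a nilpotent Jordan block of order $n-1\ge2$ and $\beta\ne0$. The eigenvalue $0$ is simple, with $\gamma_P=1$. Two additional entries of size $\eps$ link the two blocks into a cycle, and the characteristic polynomial then tends to $z^n-\eps^2$ as $\beta\to0$. So for every $\eps$ there is a $\beta$ for which all perturbed eigenvalues have modulus close to $\eps^{2/n}$. A random perturbation leaves an eigenvalue at distance $O(\sqrt n\,\eps)$ from $0$, whatever $\beta$ is.

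\paragraph{Example 2.} For $P(z)=\diag(z^m,0)$ we have $\det(W^*W)=\eps^2\omega^2(|z|^{2m}+\eps^2\omega^2)$. As $\eps\to0$,
\[
 \mu_{P,\eps}(\D(0,\eps^{1/m}R))\to\frac{mR^{2m}}{1+R^{2m}} .
\]
So $\rho_1,\ldots,\rho_m$ have exact order $\eps^{1/m}$, while $\rho_{m+1}$ stays bounded away from zero. By the lower bound in Theorem~\ref{t:main}, the exponent in Corollary~\ref{c:chains} is sharp.

\paragraph{Example 3.} For $0<\eps\le\beta\le1$, the pencil $P(z)=\left[\begin{smallmatrix}z&\beta\\0&0\end{smallmatrix}\right]$ has no eigenvalue. Its regularized spectrum satisfies
\[
 \mu_{P,\eps}(\D(0,\rho))=\frac{\rho^2}{1+\rho^2}+\frac{\rho^2}{\rho^2+(\beta^2+\eps^2)/(1+\eps^2)},
\]
so $\rho_1(0,\eps)\le\sqrt2\beta$. With high probability, Algorithm~\ref{a:main} returns a value near $0$ once $\tau$ exceeds a moderate multiple of $\beta$. On the other hand, $\sigma_1(P(z))\ge\beta\omega(z)$, so every pencil of normal rank one that has an eigenvalue is at distance at least $\beta$ from $P$. Up to an immaterial scaling of $P$, this shows that the bound in Theorem~\ref{t:alg}(b) is optimal within moderate factors. It also shows that condition (ii) cannot be dropped from Theorem~\ref{t:exact}.

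\section{Conclusion}

Up to polynomial factors, the distances from a fixed point to the eigenvalues of a randomly perturbed matrix polynomial are described by one deterministic measure, for every perturbation size and every eigenstructure. The bounds predicted by weak condition numbers hold beyond the first-order regime and extend to defective eigenvalues. As a result, singular problems can be solved, with proof, by two calls to a standard solver.

Two limitations remain. Except in Corollary~\ref{c:simple}, our polynomial factors have high degree. They cost only $O(\log(mn/\delta))$ additional bits, but they are too large to certify double precision computations. Also, the guarantees concern a deliberately added perturbation. For the QZ algorithm without it, Theorem~\ref{t:rouche} identifies the only way in which a well-conditioned eigenvalue can be lost, but does not show that rounding errors avoid it.

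\end{document}
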